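\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{amsfonts,amssymb}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\att}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\Xcont}{\{X_t\}_{t\ge0}}
\newcommand{\EM}{{}^q\!M^\tau_N}
\newcommand{\EMk}{{}^q\!M^\tau_{N_k}}
\newcommand{\EMone}{{}^q\!M^1_N}
\newcommand{\EMonek}{{}^q\!M^1_{N_k}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A short proof of apparent multifractality]{A short proof of the
apparent multifractality of self--similar L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The empirical moments of a non--Gaussian self--similar L\'evy process
scale in time with a piecewise--linear exponent, although the process
is monofractal. Zamparo proved that this happens along almost every
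sample path. We give a short proof of his theorem, in which a single
argument covers the stability index and all larger orders. The idea is
to condition on the increments that occupy one position in the time
windows, and to use their partial sums as norming constants in
Kolmogorov's criterion for the strong law of large numbers. Neither
tail asymptotics nor growth rates of empirical moments are required.
One further estimate extends the scaling law at infinite moments to
all L\'evy processes.
\end{abstract}

\maketitle

\section{Introduction}

A time series is commonly classified as monofractal or multifractal by
averaging powers of its increments over windows of different sizes.
These averages, the empirical moments, are fitted by powers of the
window size, and an exponent that depends nonlinearly on the order of
the moment is read as multifractality. Fat tails can deceive this
test. For self--similar L\'evy processes other than the Brownian
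motion, simulations \cite{SSL1999,CG2000} produced an exponent that
grows linearly up to the stability index $\alpha$ and equals one
afterwards.

The first mathematical accounts of the phenomenon dealt with weak
forms of convergence. Heyde and Sly \cite{HS2008} found the limit
distribution of empirical moments, and results in probability are
available when windows grow with the sample \cite{GL2014,GJLT2015}.
The behaviour of a single path was settled by Zamparo \cite{Z2017}. He
divided each empirical moment by the one of the same order $q$ at unit
window size, and showed that the ratio converges almost surely to the
predicted power.

His proof, the only one we know of, compares the largest and the
second largest increments in each window. Explicit inequalities,
different for $q\le 1$ and $q>1$, reduce the problem to showing that
the sum of the $q$th powers of the former dominates that of the
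latter. A deterministic sequence is then placed between the two sums.
The first sum is bounded from below through Laplace transform
estimates, different for $q=\alpha$ and $q>\alpha$, and the
Borel--Cantelli lemma. The second is bounded from above by the law of
large numbers if $q<2\alpha$, and by Feller's theorem on
non--integrable variables if $q\ge 2\alpha$. Both bounds rest on the
asymptotics of stable tails.

Here we prove the same theorem without looking for such a sequence. We
freeze the increments that occupy one position in the windows. The
partial sums of their $q$th powers become constants, and the
increments in any other position remain independent. Kolmogorov's
criterion then applies with these very sums as normalisation, however
irregularly they grow, since its variance series is bounded by a
convergent integral. All three case distinctions disappear.

We take from \cite{Z2017} the statement, its reformulation as
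Proposition \ref{prop}, and the picture of one dominant increment per
window, but we use none of its results. Our tools are classical. Lemma
\ref{lem:ineq} is a variant of the elementary inequality behind the
Brezis--Lieb lemma \cite{BL1983}. Lemma \ref{lem:min} is in the spirit
of strong laws for weighted averages \cite{JOP1965}, and the series in
its proof is that of the Abel--Dini theorem. That cross terms are
negligible against pure powers is a familiar fact in the theory of
heavy--tailed sample covariances \cite{DR1986}, and other comparisons
between sums with infinite mean can be found in
\cite{E1973,K1976,CR1984}.

Section \ref{sec:emp} fixes the notation and states the two laws of
large numbers that we use. Section \ref{sec:levy} contains the theorem,
its proof, and an extension beyond self--similarity. Section
\ref{sec:concl} concludes, and two brief appendices prove the lemmas.

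\section{Empirical moments and laws of large numbers}
\label{sec:emp}

Throughout, $\Xcont$ is a real {\it L\'evy process}: it starts from
$X_0=0$ and has stationary independent increments. Given an order
$q\ge 0$, a positive integer $\tau$, and a multiple $N$ of $\tau$, the
{\it empirical moment} is
\begin{equation}
\EM:=\frac{\tau}{N}\sum_{n=1}^{N/\tau}\bigl|X_{n\tau}-X_{(n-1)\tau}\bigr|^q.
\label{emp}
\end{equation}
To compare all window sizes up to an integer horizon $\mathcal{T}$, we
let $N$ run through $N_k:=k\,\mathrm{lcm}(1,\ldots,\mathcal{T})$ with
$k\ge 1$. The summands in (\ref{emp}) are independent and identically
distributed (i.i.d.) copies of $|X_\tau|^q$.

We need two textbook results on almost sure (a.s.) convergence. The
{\it strong law of large numbers} says that the averages of
non--negative i.i.d.\ variables converge a.s.\ to their mean, be it
finite or infinite (see \cite{Durrett}, Theorems 2.4.1 and 2.4.5).
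{\it Kolmogorov's criterion} concerns independent variables
$V_1,V_2,\ldots$ with finite variances and positive numbers
$s_1\le s_2\le\cdots$ that tend to infinity. It says that
\begin{equation}
\sum_{n=1}^\infty\frac{\var[V_n]}{s_n^2}<\infty
\quad\Longrightarrow\quad
\lim_{K\uparrow\infty}\frac{1}{s_K}\sum_{n=1}^K\bigl(V_n-\att[V_n]\bigr)=0
\quad\mbox{a.s.}
\label{kolm}
\end{equation}
(see \cite{Shiryaev}, Theorem 2 in Chapter IV.3).

\section{Self--similar L\'evy processes}
\label{sec:levy}

\subsection{Basic properties}

A L\'evy process is {\it self--similar with stability index}
$\alpha\in(0,2)$ when $X_1$ has a non--degenerate strictly
$\alpha$--stable law, which need not be symmetric. Only two properties
of these processes matter below. The first is that $X_t$ is
distributed as $t^{1/\alpha}X_1$. The second is that, for $q\ge 0$,
\begin{equation}
\att\bigl[|X_1|^q\bigr]<\infty\quad\mbox{if and only if}\quad q<\alpha
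\label{moments}
\end{equation}
(see \cite{ST1994}, Property 1.2.16).

\subsection{Almost sure scaling of empirical moments}

The exponent observed in \cite{SSL1999,CG2000} is the {\it empirical
scaling function} $\nu_e(q):=\min\{q/\alpha,1\}$. The following is the
main result of \cite{Z2017} (Theorem 3 in the arXiv version).

\begin{theorem}
\label{main}
Consider a self--similar L\'evy process with stability index
$\alpha<2$. For every order $q\ge 0$ and every positive integer
$\mathcal{T}$, with probability one
\begin{equation*}
\lim_{k\uparrow\infty}\frac{\EMk}{\EMonek}=\tau^{\nu_e(q)}
\qquad\mbox{for all }\tau=1,\ldots,\mathcal{T}.
\end{equation*}
\end{theorem}

As there are finitely many window sizes and $\tau=1$ is trivial, we may
fix one $\tau\ge 2$. If $q<\alpha$, then by the strong law of large
numbers the numerator converges a.s.\ to
$\att[|X_\tau|^q]=\tau^{q/\alpha}\att[|X_1|^q]$ and the denominator to
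$\att[|X_1|^q]\in(0,\infty)$, which gives the claim.

For $q\ge\alpha$, let $Y_{n,i}:=X_{(n-1)\tau+i}-X_{(n-1)\tau+i-1}$ be
the unit increment in position $i\in\{1,\ldots,\tau\}$ of window
$n\ge 1$. These variables are i.i.d.\ copies of $X_1$. Put
\begin{equation*}
A_K:=\sum_{n=1}^K\sum_{i=1}^\tau|Y_{n,i}|^q,\qquad
B_K:=\sum_{n=1}^K\Biggl|\sum_{i=1}^\tau Y_{n,i}\Biggr|^q.
\end{equation*}
When $N=\tau K$ we have $\EM=B_K/K$ and $\EMone=A_K/(\tau K)$, so that
their ratio is $\tau B_K/A_K$. Since $\nu_e(q)=1$, it remains to prove
the next statement.

\begin{proposition}
\label{prop}
If $q\ge\alpha$, then $\lim_{K\uparrow\infty}B_K/A_K=1$ a.s.
\end{proposition}

\subsection{Proof of Proposition \ref{prop}}
\label{sec:proof}

The contributions of a window to $A_K$ and to $B_K$ can differ
appreciably only if two of its increments are large together. Our
first lemma, proven in \ref{app:ineq}, makes this precise.

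\begin{lemma}
\label{lem:ineq}
Given $q>0$, an integer $\tau\ge 2$, and $\varepsilon>0$, there is a
finite $C\ge 0$ such that for all real $x_1,\ldots,x_\tau$
\begin{equation*}
\Biggl|\,\biggl|\sum_{i=1}^\tau x_i\biggr|^q-\sum_{i=1}^\tau|x_i|^q\Biggr|
\le\varepsilon\sum_{i=1}^\tau|x_i|^q
+C\sum_{i<j}\min\bigl\{|x_i|^q,|x_j|^q\bigr\}.
\end{equation*}
\end{lemma}

The second lemma, proven in \ref{app:min}, disposes of the minima when
one of their two entries is deterministic.

\begin{lemma}
\label{lem:min}
Let $w_1,w_2,\ldots$ be non--negative numbers such that
$s_K:=1+w_1+\cdots+w_K$ satisfies $s_K/K\to\infty$. Let
$Z_1,Z_2,\ldots$ be non--negative i.i.d.\ variables with
$\att[Z_1^p]<\infty$ for some $p\in(0,1]$. Then
\begin{equation*}
\lim_{K\uparrow\infty}\frac{1}{s_K}\sum_{n=1}^K\min\{w_n,Z_n\}=0
\qquad\mbox{a.s.}
\end{equation*}
\end{lemma}

Fix two positions $i<j$ and set $W_n:=|Y_{n,i}|^q$, $Z_n:=|Y_{n,j}|^q$,
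and $S_K:=1+W_1+\cdots+W_K$. By (\ref{moments}) we have
$\att[Z_1^p]<\infty$ for $p:=\alpha/(2q)$, and $\att[W_1]=\infty$. The
latter fact and the strong law of large numbers give $S_K/K\to\infty$
a.s. Hence Lemma \ref{lem:min} applies to almost every realisation
$\{w_n\}_{n\ge 1}$ of $\{W_n\}_{n\ge 1}$. Since the sequences
$\{W_n\}_{n\ge 1}$ and $\{Z_n\}_{n\ge 1}$ are independent of each
other, Fubini's theorem shows that
$S_K^{-1}\sum_{n=1}^K\min\{W_n,Z_n\}\to 0$ a.s. As
$A_K\ge S_K-1\to\infty$, we obtain
\begin{equation}
\lim_{K\uparrow\infty}\frac{1}{A_K}\sum_{n=1}^K
\min\bigl\{|Y_{n,i}|^q,|Y_{n,j}|^q\bigr\}=0\qquad\mbox{a.s.}
\label{cross}
\end{equation}

Now apply Lemma \ref{lem:ineq} to each of the first $K$ windows, add
up, and divide by $A_K$:
\begin{equation*}
\biggl|\frac{B_K}{A_K}-1\biggr|\le\varepsilon+
C\sum_{i<j}\frac{1}{A_K}\sum_{n=1}^K\min\bigl\{|Y_{n,i}|^q,|Y_{n,j}|^q\bigr\}.
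\end{equation*}
With probability one (\ref{cross}) holds for all pairs $i<j$, and then
$\limsup_{K\uparrow\infty}|B_K/A_K-1|\le\varepsilon$ for every
$\varepsilon>0$. This proves Proposition \ref{prop}, and with it
Theorem \ref{main}.

\subsection{Beyond self--similarity}

This subsection is not needed for Theorem \ref{main}. It was remarked
in \cite{Z2017} that Proposition \ref{prop} could be extended to other
fat--tailed increments. The proof above already covers every law whose
moment of order $q$ is infinite and which has a finite moment of some
positive order. Even the last condition can be dropped.

\begin{proposition}
\label{general}
Consider any L\'evy process and any $q>0$ with $\att[|X_1|^q]=\infty$.
Then $\lim_{k\uparrow\infty}\EMk/\,\EMonek=\tau$ a.s.\ for all positive
integers $\tau\le\mathcal{T}$.
\end{proposition}

To see this, note that the finite moment enters the preceding proof at
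one point only. It ensures, in \ref{app:min}, that
\begin{equation}
\sum_{n=1}^\infty s_n^{-2}\,\att\bigl[\min\{w_n,Z_n\}^2\bigr]<\infty.
\label{series}
\end{equation}
So it suffices to check (\ref{series}) for almost every realisation of
$\{W_n\}_{n\ge 1}$, in the notation of Section \ref{sec:proof}. The
variable $\min\{W_n,Z_n\}$ is at most $W_n$, and it is also at most
$\min\{S_n,Z_n\}\le 2S_nZ_n/(S_n+Z_n)$. Therefore
\begin{equation*}
\fl\att\biggl[\frac{\min\{W_n,Z_n\}^2}{S_n^2}\biggr]
\le 2\,\att\biggl[\frac{W_n}{S_n}\cdot\frac{Z_n}{S_n+Z_n}\biggr]
\le\frac{2}{n}\,\att\biggl[\frac{Z_n}{S_n+Z_n}\biggr]
\le\frac{2}{n(n+1)}.
\end{equation*}
The second inequality comes from averaging over permutations of
$W_1,\ldots,W_n$, and the third from averaging over permutations of the
i.i.d.\ variables $W_1,\ldots,W_n,Z_n$. Summing over $n$, we find that
the series (\ref{series}) has mean at most $2$ with respect to the law
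of $\{W_n\}_{n\ge 1}$. It is thus finite for almost every realisation,
as required.

\section{Conclusions}
\label{sec:concl}

We have derived the almost sure apparent multifractality of
self--similar L\'evy processes from a compactness argument and
Kolmogorov's criterion. Letting part of the sample supply the norming
constants makes it unnecessary to know how fast empirical moments
diverge. The proof also separates the origins of the two branches of
$\nu_e$. The branch $q/\alpha$ expresses self--similarity. The flat
branch expresses only that increments are i.i.d.\ and that the moment
is infinite, and it appears for every L\'evy process at all such
orders.

\appendix
\section*{Appendices}

\section{Proof of Lemma \ref{lem:ineq}}
\label{app:ineq}

Write $f(x)$ for the left--hand side of the inequality and
$g(x):=\sum_{i<j}\min\{|x_i|^q,|x_j|^q\}$. All terms are continuous and
homogeneous of degree $q$, so we may assume $\sum_i|x_i|^q=1$. If
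$g(x)=0$, then at most one coordinate of $x$ is non--zero and $f(x)=0$.
Hence $g>0$ on the compact set
$\{x:\sum_i|x_i|^q=1,\ f(x)\ge\varepsilon\}$, and $f/g$ is bounded there
by some $C\ge 0$. At the remaining points $f<\varepsilon$. In both cases
$f\le\varepsilon+Cg$.

\section{Proof of Lemma \ref{lem:min}}
\label{app:min}

The variables $V_n:=\min\{w_n,Z_n\}$ are independent and bounded, and
$V_n^2\le w_n^{2-p}Z_n^p\le w_ns_n^{1-p}Z_n^p$. Since $w_n=s_n-s_{n-1}$
with $s_0=1$,
\begin{equation*}
\fl\sum_{n=1}^\infty\frac{\att[V_n^2]}{s_n^2}
\le\att[Z_1^p]\sum_{n=1}^\infty\frac{s_n-s_{n-1}}{s_n^{1+p}}
\le\att[Z_1^p]\int_1^\infty\frac{dx}{x^{1+p}}<\infty.
\end{equation*}
By (\ref{kolm}), $s_K^{-1}\sum_{n=1}^K(V_n-\att[V_n])\to 0$ a.s. As for
the means, $\att[V_n]=\att[\min\{w_n,Z_1\}]$ and
$\sum_{n=1}^K\min\{w_n,Z_1\}\le\min\{s_K,KZ_1\}$, so that
\begin{equation*}
\frac{1}{s_K}\sum_{n=1}^K\att[V_n]
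\le\att\biggl[\min\biggl\{1,\frac{K}{s_K}Z_1\biggr\}\biggr].
\end{equation*}
The right--hand side tends to zero by dominated convergence, because
$K/s_K\to 0$. Adding the two limits proves the lemma.

\end{document}
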